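\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\re}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\App}{{\rm App}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gelfand Numbers of Mixed Besov Embeddings\\ in the Limiting and Extreme Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V.\,K.~Nguyen found the order of the Gelfand numbers of
$\App: S^t_{p,p}B((0,1)^d)\to L_q((0,1)^d)$ for most parameters with $1<p,q<\infty$.
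For $d\ge2$ we settle all remaining compact cases with $1\le p<\infty$ and $1\le q\le\infty$.
At the limiting values of the smoothness an additional power of $\log n$ or of $\log\log n$ appears.
In the uniform norm we obtain, for $2\le p<\infty$ and $t>1/p$, the order
$n^{-t+1/p}(\log n)^{(d-1)(t+1-2/p)}$, which is also the order of the approximation numbers.
We prove the corresponding results for Sobolev spaces with dominating mixed smoothness.
For $p=q=\infty$ we determine the order up to a power of $\log\log n$.
\end{abstract}

\section{Introduction}

Let $\App:F\to G$ be an embedding of Banach spaces of functions. A basic question of
information-based complexity is how well the unit ball of $F$ can be recovered from $n$ linear
measurements. The smallest possible error is
\[
e^{\rm wor}(n,\Lambda^{\rm all})=\inf_{L_1,\dots,L_n\in F'}\ \inf_{\varphi:\C^n\to G}\
\sup_{\|f|F\|\le1}\|f-\varphi(L_1f,\dots,L_nf)\,|G\|.
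\]
It is governed by the Gelfand numbers, since by \cite[Section 5.4]{TWW}
\begin{equation}\label{wor}
c_{n+1}(\App)\le e^{\rm wor}(n,\Lambda^{\rm all})\le 2c_{n+1}(\App).
\end{equation}
Restricting to linear $\varphi$ leads to the approximation numbers instead.

Let $\Omega=(0,1)^d$, $d\ge2$. We study the compact embeddings
\[
\App: S^t_{p,p}B(\Omega)\to L_q(\Omega),\qquad t>\Big(\frac1p-\frac1q\Big)_+,
\]
of Besov spaces with dominating mixed smoothness. Here the dimension affects only the logarithmic
part of the rate, and finding this part is the main difficulty. For $1<p,q<\infty$ Nguyen \cite{Ng}
did so except at the limiting values of $t$ and in one interval of small smoothness, for which he
conjectured the answer. The answer in that interval can be deduced from recent work of Vasil'eva
\cite{Va26}, which again excludes the limiting values. For $q=\infty$ the results in \cite{Ng}
require $p=2$, or $1<p<2$ and $t>1$. The case $p=1$ is not treated there.

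We close all these gaps. Together with \cite{Ng}, our results give the order of $c_n(\App)$ for
every $1\le p<\infty$, $1\le q\le\infty$ and every admissible $t$. Section \ref{sec-main} states
the results and relates them to earlier work. Section \ref{spaces} collects the facts on function
and sequence spaces, and Section \ref{proofs} contains the proofs.

\medskip\noindent
{\bf Notation:} We write $a_+=\max(a,0)$, $\frac1p+\frac1{p'}=1$, and
$|\nu|_1=\nu_1+\dots+\nu_d$ for $\nu\in\N_0^d$. The cardinality of a finite set $A$ is $|A|$.
The symbol $\|\cdot\|_r$ stands for the $L_r$-norm of a function on its domain, or the
$\ell_r$-norm of a sequence. Constants in $\lesssim$, $\gtrsim$, $\asymp$ may depend on $d,p,q,t$
and other fixed parameters, but never on $n$ or on the level $\mu$. All orders are stated for $n\ge3$.

\section{The main results}\label{sec-main}

The Gelfand and approximation numbers of a bounded linear operator $T:X\to Y$ are
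\[
c_n(T)=\inf\{\|T|_V\|:\ V\subset X \text{ closed},\ {\rm codim}\,V<n\},\qquad
a_n(T)=\inf\{\|T-A\|:\ {\rm rank}\,A<n\}.
\]
Throughout, $d\ge2$ and $t>(\frac1p-\frac1q)_+$. For $1\le p<2$ we put
\[
\theta=\min\Big(1,\frac{1/p-1/q}{1/p-1/2}\Big),\qquad
\tau=\frac1p-\frac1q+\frac{\theta}{p'},\qquad
\gamma=\max\Big(\frac12,1-\frac1q\Big).
\]
Thus $\tau=\frac\theta2=\frac{1/p-1/q}{2/p-1}$ if $q\le2$, and $\tau=\gamma=1-\frac1q$ if $q\ge2$.

For $1<p<\infty$ and $1\le q<\infty$, Nguyen \cite[Theorems 2.2 and 2.7]{Ng} proved
$c_n(\App)\asymp n^{-\alpha}(\log n)^{(d-1)\beta}$ with
\[
(\alpha,\beta)=\begin{cases}
\big(t,\ t-\frac1p+\frac12\big)&\text{if } p\ge\max(2,q),\\[2pt]
\big(t-\frac1p+\frac1q,\ t-\frac1p+\frac1q\big)&\text{if } 2\le p<q,\\[2pt]
\big(t-\gamma+\frac12,\ t-\gamma+\frac1{p'}\big)&\text{if } p<2,\ t>\gamma,\\[2pt]
\big(\frac{p'}2(t-\frac1p+\frac1q),\ t-\frac1p+\frac1q\big)&\text{if } p<2,\ t<\tau.
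\end{cases}
\]
Our first theorem covers the rest of this range, namely $p<2$ and $\tau\le t\le\gamma$.

\begin{theorem}\label{main}
Let $1<p<2$ and $1\le q<\infty$. Then $c_n(\App:S^t_{p,p}B(\Omega)\to L_q(\Omega))$ has the order
\begin{enumerate}
\item \makebox[7.2cm][l]{$n^{-1/2}(\log n)^{d/p'}$} if\ \ $q\ge2$, $t=1-\frac1q$;
\item \makebox[7.2cm][l]{$n^{-t}(\log n)^{2td/p'}$} if\ \ $p<q<2$, $t=\tau$;
\item \makebox[7.2cm][l]{$n^{-t}(\log n)^{2t(d-1)/p'}$} if\ \ $q<2$, $\tau_+<t<\frac12$;
\item \makebox[7.2cm][l]{$n^{-1/2}(\log n)^{(d-1)/p'}(\log\log n)^{1/p'}$} if\ \ $q<2$, $t=\frac12$.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) The upper bound in (iii) is \cite[Proposition 2.4]{Ng}, where its sharpness was conjectured.
For $q>1$ the lower bound also follows from Vasil'eva's results on Kolmogorov widths in Besov spaces
\cite[Theorems 1 and 3]{Va26}, see also \cite{Va13}: one passes to sequence spaces and uses duality
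and $L_q\hookrightarrow S^0_{q,2}B$. We claim no priority for that case. The theorems in
\cite{Va26} exclude the values of $t$ in (i), (ii) and (iv).\\
(b) None of these three orders is the formal limit of the neighbouring ones. The additional factor is
$(\log n)^{\theta/p'}$ in (i) and (ii), and $(\log\log n)^{1/p'}$ in (iv).\\
(c) The closest results on limiting smoothness that we know concern univariate or isotropic spaces.
Malykhin \cite{Ma21,Ma25} found the Kolmogorov widths of $B^1_{1,v}[0,1]$ and $W^1_1[0,1]$ in $L_q$,
$2<q<\infty$. Guo \cite{Guo} found the approximation numbers of critical embeddings between
isotropic Besov spaces.
\end{remark}

The first extreme case is the uniform norm.

\begin{theorem}\label{unif}
Let $1<p<\infty$ and $t>\frac1p$. Then $c_n(\App:S^t_{p,p}B(\Omega)\to L_\infty(\Omega))$ has the order
\begin{enumerate}
\item \makebox[8.4cm][l]{$n^{-t+1/p}(\log n)^{(d-1)(t+1-2/p)}$} if\ \ $p\ge2$;
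\item \makebox[8.4cm][l]{$n^{-\alpha}(\log n)^{(d-1)(\alpha+1/p')}$,\quad $\alpha=\frac{p'}2(t-\frac1p)$,} if\ \ $p<2$, $t<1$;
\item \makebox[8.4cm][l]{$n^{-1/2}(\log n)^{d(1/2+1/p')}$} if\ \ $p<2$, $t=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $p<2$ and $t>1$ the order is $n^{-t+1/2}(\log n)^{(d-1)(t-1/p+1/2)}$, see
\cite[Theorem 2.7]{Ng}. The case $p=2$ is due to Temlyakov \cite{Te}. The upper bound in (i) is the
classical error of hyperbolic cross projection, so the point of (i) is that no other choice of linear
measurements does better. The lower bound obtained from $p=2$ by embedding is too small by the factor
$(\log n)^{(d-1)(1/2-1/p)}$. For the open problems on linear widths in $L_\infty$ see
\cite[Chapter 4]{DTU} and \cite[Remark 2.13]{Ng}.
\end{remark}

The second extreme case is $p=1$. Here an iterated logarithm occurs on a whole interval of smoothness.

\begin{theorem}\label{one}
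Let $1\le q\le\infty$. Then $c_n(\App:S^t_{1,1}B(\Omega)\to L_q(\Omega))$ has the order
\begin{enumerate}
\item \makebox[7.2cm][l]{$n^{-t}(\log\log n)^{t}$} if\ \ $q<2$, $1-\frac1q<t\le\frac12$;
\item \makebox[7.2cm][l]{$n^{-t+\gamma-1/2}(\log n)^{(d-1)(t-\gamma)}$} if\ \ $q<\infty$, $t>\gamma$;
\item \makebox[7.2cm][l]{$n^{-t+1/2}(\log n)^{(d-1)(t-1/2)}$} if\ \ $q=\infty$, $t>1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (ii) and (iii) are the expected large smoothness orders and are included for completeness.
For related embeddings with other fine indices, Dirksen and Ullrich \cite{DU} obtained bounds which
differ by a power of $\log\log n$. In the situation of (i) such a factor is really present.
\end{remark}

For $p=q=\infty$ our bounds do not quite match.

\begin{proposition}\label{corner}
Let $t>0$. Then
\[
\frac{n^{-t}(\log n)^{(d-1)(t+1)}}{(\log\log n)^{d-1}}\lesssim
c_n(\App:S^t_{\infty,\infty}B(\Omega)\to L_\infty(\Omega))\lesssim n^{-t}(\log n)^{(d-1)(t+1)}.
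\]
\end{proposition}

\begin{remark}
In the periodic setting and for $t>\frac12$, Bilyk, Neumayer and Ullrich \cite[Theorem 1.3]{BNU}
showed that the entropy and Kolmogorov numbers of this embedding have the order
$n^{-t}(\log n)^{(d-1)t+d/2}$. For $d\ge3$ our lower bound has a strictly larger power of $\log n$.
We do not know whether the iterated logarithm can be removed in these dimensions.
\end{remark}

By \eqref{wor} we obtain the following.

\begin{corollary}
Theorems \ref{main}, \ref{unif}, \ref{one} and Proposition \ref{corner} remain true with
$e^{\rm wor}(n,\Lambda^{\rm all})$ in place of $c_n$.
\end{corollary}

\subsubsection*{Consequences for approximation numbers}

Every operator into $L_\infty(\Omega)$ satisfies $a_n=c_n$, see \cite[Proposition 11.5.3]{Pi}.
Hence all our results for $q=\infty$, including Theorem \ref{sob} (ii) below, hold for approximation
numbers. In contrast, for $1<p,q<2$ one has
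$a_n(\App)\asymp(n^{-1}(\log n)^{d-1})^{t-(1/p-1/q)_+}$, see \cite[Theorem 2.10]{Ng}. So
$c_n/a_n\to0$ in parts (ii)--(iv) of Theorem \ref{main} when $q>1$.

\subsubsection*{Sobolev spaces with dominating mixed smoothness}

The same proofs apply to $S^t_pH(\Omega)$. The next theorem and \cite[Theorems 2.14 and 2.15]{Ng}
together cover all $1<p<\infty$, $1\le q\le\infty$ and all admissible $t$.

\begin{theorem}\label{sob}
Let $1<p<\infty$ and $c_n=c_n(\App:S^t_pH(\Omega)\to L_q(\Omega))$.
\begin{enumerate}
\item If $p<2$ and $p<q<\infty$, then
\[
c_n\asymp\begin{cases}
\big(n^{-1}(\log n)^{d-1}\big)^{\frac{p'}2(t-\frac1p+\frac1q)}&\text{if } t<\tau,\\
\big(n^{-1}(\log n)^{d}\big)^{\theta/2}&\text{if } t=\tau,\\
\big(n^{-1}(\log n)^{d-1}\big)^{t}&\text{if } \tau<t\le\frac12.
\end{cases}
\]
\item If $q=\infty$ and $\alpha=\frac{p'}2(t-\frac1p)$, then
\[
c_n\asymp\begin{cases}
n^{-t+1/p}(\log n)^{(d-1)(t+1-2/p)}&\text{if } p\ge2,\\
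n^{-\alpha}(\log n)^{(d-1)(2\alpha/p+1/p')}&\text{if } p<2,\ t<1,\\
n^{-1/2}(\log n)^{d}&\text{if } p<2,\ t=1.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The cases $t\ne\tau$ of (i) are dual to the problem of Kolmogorov widths for small mixed smoothness,
studied by Galeev \cite{Ga}. We do not claim them as new.
\end{remark}

\section{Besov and Sobolev spaces with dominating mixed smoothness}\label{spaces}

\subsection{Function spaces on $\re^d$ and on $\Omega$}

Let $(\varphi_\nu)_{\nu\in\N_0^d}$ be a tensor product of smooth dyadic decompositions of unity on
$\re$, and let $\cf$ be the Fourier transform. The spaces $S^t_{p,p}B(\re^d)$, $1\le p\le\infty$, and
$S^t_pH(\re^d)$, $1<p<\infty$, are defined by the norms
\[
\Big\|\Big(2^{t|\nu|_1}\|\cf^{-1}[\varphi_\nu\cf f]\|_p\Big)_{\nu}\Big\|_p
\qquad\text{and}\qquad
\Big\|\cf^{-1}\Big[\prod_{i=1}^d(1+\xi_i^2)^{t/2}\,\cf f\Big]\Big\|_p,
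\]
see \cite{ST,Vy}. For finite $p$ they are the Triebel--Lizorkin spaces $S^t_{p,u}F$ with $u=p$ and
$u=2$. From now on, \emph{$u=p$ in the Besov case and $u=2$ in the Sobolev case}.

The spaces on $\Omega$ are defined by restriction and carry the quotient norm. For $t>0$ they admit
bounded linear extension operators, obtained by applying a univariate reflection operator in each
variable. For Besov spaces see \cite[Section 1.2.8]{Tr}. For $S^t_pH$ boundedness follows from the
univariate case by Fubini's theorem.

\subsection{The associated sequence spaces}

Let $\phi,\psi$ be a real, compactly supported Daubechies scaling function and wavelet of sufficiently
high order. Put $\psi_{0,k}=\phi(\cdot-k)$ and $\psi_{j,k}=2^{(j-1)/2}\psi(2^{j-1}\cdot-k)$ for
$j\ge1$. For $I=(\nu,k)\in\N_0^d\times\mathbb Z^d$ let $\psi_I=\bigotimes_i\psi_{\nu_i,k_i}$, and let
$\chi_I$ be the indicator of $\prod_i2^{-(\nu_i-1)_+}[k_i,k_i+1)$. We call $\nu$ the \emph{shape} and
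$\mu(I)=|\nu|_1$ the \emph{level} of $I$.

The $\psi_I$ form an orthonormal basis of $L_2(\re^d)$. We have $|\psi_I|\lesssim2^{\mu(I)/2}$ and
$\int\chi_I\asymp2^{-\mu(I)}$. For a fixed shape the $\chi_I$ are disjointly supported, and the
supports of the $\psi_I$ have bounded overlap. There are at most $m_\mu:=(\mu+1)^{d-1}$ shapes of
level $\mu$. Define
\[
\|\lambda|s^t_{p,u}\|=\Big\|\Big(\sum_I\big|2^{\mu(I)(t+1/2)}\lambda_I\big|^u\chi_I\Big)^{1/u}\Big\|_p,
\]
with a supremum if $u=\infty$. By \cite[Theorem 2.12]{Vy}, the map
$f\mapsto(\langle f,\psi_I\rangle)_I$ is an isomorphism of $S^t_{p,p}B(\re^d)$ onto $s^t_{p,p}$ and of
$S^t_pH(\re^d)$ onto $s^t_{p,2}$. Together with the Sobolev embedding \cite[Section 2.4.1]{ST} this
gives, for $1<r\le q<\infty$ and $a\in\re$,
\begin{equation}\label{LP}
\Big\|\sum_I\lambda_I\psi_I\Big\|_q\asymp\|\lambda|s^0_{q,2}\|,\qquad
\|\lambda|s^a_{q,2}\|\lesssim\|\lambda|s^{a+1/r-1/q}_{r,2}\|.
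\end{equation}

Let $\nabla_\mu$ be the set of $I$ of level $\mu$ for which ${\rm supp}\,\psi_I$ meets $\Omega$. Then
$|\nabla_\mu|\asymp2^\mu m_\mu$, and all $\chi_I$ with $I\in\nabla:=\bigcup_\mu\nabla_\mu$ vanish
outside one bounded set. We consider only sequences indexed by $\nabla$, write $\lambda_\mu$ for the
part of $\lambda$ on $\nabla_\mu$, and put
\[
X=s^t_{p,u},\qquad Z=s^{t-1/2}_{2,2},\qquad
T:X\to L_q(\Omega),\quad T\lambda=\sum_{I\in\nabla}\lambda_I\psi_I\big|_\Omega .
\]
Note that $\|\lambda|Z\|^2\asymp\sum_\mu2^{\mu(2t-1)}\|\lambda_\mu\|_2^2$. By the wavelet isomorphism
and the extension operator, each of $T$ and $\App$ factors through the other. Hence
\begin{equation}\label{red}
c_n(\App)\asymp c_n(T).
\end{equation}

Fix $c\ge1$ such that the supports of $\psi_I$ and $\chi_I$ always lie in a common box with sides
$c2^{-\nu_i}$. Let $G_\mu(z)$ be the number of shapes $\nu$ of level $\mu$ with $|z_i|\le c2^{-\nu_i}$
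for all $i$. Then
\begin{equation}\label{ker}
\sum_{I\in\nabla_\mu}|\psi_I(x)|\big(|\psi_I(y)|+2^{\mu/2}\chi_I(y)\big)\lesssim2^\mu G_\mu(x-y).
\end{equation}
The following count is of a familiar type; compare \cite[Section 2.1]{BNU}.

\begin{lemma}\label{count}
For $1\le r<\infty$ we have $\|G_\mu\|_r\le Cr^{d-1}(2^{-\mu}m_\mu)^{1/r}$ with $C$ independent of
$r$ and $\mu$. Consequently, for fixed $r$, all $v\ge1$ and all $x$,
\begin{equation}\label{kappa}
\big\|(\psi_I(x))_{I\in\nabla_\mu}\big|s^0_{r,v}\big\|\lesssim2^{\mu/r'}m_\mu^{1/r}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $G_\mu(z)>0$ and all $z_i\ne0$. Let $b_i$ be the largest integer with
$|z_i|\le c2^{-b_i}$. Then $b\in\N_0^d$ and $|b|_1=\mu+l$ for some $l\ge0$. The shapes counted by
$G_\mu(z)$ satisfy $\nu\le b$ and $|b-\nu|_1=l$, so $G_\mu(z)\le m_l$. The points $z$ with a given $l$
have measure at most $(2c)^d2^{-\mu-l}m_{\mu+l}$, and $m_{\mu+l}\le m_\mu m_l$. Thus
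\[
\int G_\mu^r\le(2c)^d2^{-\mu}m_\mu\Big(\sup_l2^{-l/2}m_l^r\Big)\sum_l2^{-l/2}m_l
\le2^{-\mu}m_\mu(Cr^{d-1})^r .
\]
It suffices to check \eqref{kappa} for $v=1$, where it follows from \eqref{ker}.
\end{proof}

\begin{lemma}\label{blocks}
For $1\le p\le\infty$ and every real $t$ we have
\begin{align}
\|T\lambda_\mu\|_\infty&\lesssim2^{-\mu(t-1/p)}m_\mu^{1/p'}\|\lambda|X\|,\label{b1}\\
\|T\lambda_\mu\|_q&\lesssim2^{\mu(\gamma-t)}\|\lambda_\mu|Z\|\quad(q<\infty),\qquad
\|T\lambda_\mu\|_\infty\lesssim2^{\mu(1-t)}m_\mu^{1/2}\|\lambda_\mu|Z\|.\label{b2}
\end{align}
If $1<p<2$ and $p<q<\infty$, then also
\begin{align}
\|T\lambda_\mu\|_q&\lesssim2^{-\mu(t-1/p+1/q)}\|\lambda|X\|,\label{b3}\\
\|\lambda|s^{t-\tau}_{q,2}\|&\lesssim\|\lambda|X\|^{1-\theta}\|\lambda|Z\|^\theta.\label{b4}
\end{align}
\end{lemma}

\begin{proof}
For $u=p$, \eqref{b1} is H\"older's inequality for the $O(m_\mu)$ nonzero terms of $T\lambda_\mu(x)$.
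For $u=2$ it follows from \eqref{kappa} and
\[
|T\lambda_\mu(x)|\lesssim\int\sum_{I\in\nabla_\mu}2^\mu|\lambda_I\psi_I(x)|\chi_I(y)\,dy
\le\|\lambda_\mu|s^0_{p,2}\|\cdot\big\|(\psi_I(x))_{I\in\nabla_\mu}\big|s^0_{p',2}\big\|.
\]
The second estimate in \eqref{b2} is \eqref{b1} for the space $Z$. The first follows from
orthonormality if $q\le2$ and from \eqref{LP} if $q>2$.

If $p<2$, then $u\le2$ and $\|\lambda|s^t_{p,2}\|\le\|\lambda|X\|$. So \eqref{LP} gives \eqref{b3},
and also \eqref{b4} for $q\ge2$. For $q<2$ we have $\frac1q=\frac{1-\theta}p+\frac\theta2$ and
$t-\tau=(1-\theta)t+\theta(t-\frac12)$. H\"older's inequality, applied to the sum and then to the
integral, yields \eqref{b4}.
\end{proof}

\section{Proofs}\label{proofs}

By \eqref{red} it is enough to study $T$. Its Gelfand numbers are positive, so we may take $n$ large.
Each asserted order changes by a bounded factor when $n$ is replaced by $Cn$. In upper bounds we may
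therefore use subspaces of codimension $\lesssim n$.

The lower bounds use interior wavelets. Fix $j_0$ so large that every shape $\nu$ with
$\min_i\nu_i\ge j_0$ has at least $2^{|\nu|_1-2d}$ wavelets supported in $\Omega$. Select exactly that
many for each such shape, and let $\Gamma_\mu$ be the set of selected indices of level $\mu$. The
numbers $|\Gamma_\mu|$ are nondecreasing, and for large $\mu$ the set $\Gamma_\mu$ contains
$\asymp m_\mu$ shapes. Put
\[
m=(\log n)^{d-1},\qquad \eps=n^{-1/2}m^{1/u'},\qquad J=\min\{\mu:\ |\Gamma_\mu|\ge2n\}.
\]
Then $2^J\asymp n/m$. A \emph{window} is a set of levels $\cl=\{K_0,\dots,K\}$ with
$J\le K_0\le K\lesssim\log n$. On a window, $m_\mu\asymp m$. To handle the limiting cases we treat all
levels of a window at once.

\begin{lemma}\label{up}
Let $1\le p<2$, $\delta>0$, and let $\cl$ be a window. If $p>1$, put $\omega=\eps|\cl|^{1/u'}$.
If $p=1$, assume $K_0=J$ and put $\omega=(|\cl|/n)^{1/2}$. There is a closed subspace of $X$ of
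codimension $\lesssim n$ whose elements with $\|\lambda|X\|\le1$ satisfy $\lambda_\mu=0$ for $\mu<J$ and
\[
\Big\|\sum_{\mu\in\cl}\lambda_\mu\Big|Z\Big\|\lesssim\omega,\qquad
\|\lambda_\mu|Z\|\lesssim\omega\,2^{\delta\,{\rm dist}(\mu,\cl)}\quad\text{for all }\mu.
\]
\end{lemma}

\begin{proof}
Annihilating the levels below $J$ takes $\lesssim n$ conditions. It suffices to treat real sequences,
since the resulting conditions can be imposed on real and imaginary parts.

{\it Step 1.} Let $p>1$. We use the theorem of Pajor and Tomczak-Jaegermann \cite{PT}: a linear map
$U$ from a finite-dimensional real normed space into $\ell_2^N$ satisfies
$c_n(U)\le Cn^{-1/2}(\E\|U'g\|^2)^{1/2}$, where $g$ is a standard Gaussian vector, $U'$ is the dual
map and $C$ is absolute.

Choose $L$ with $2^{\delta(L-K)}\ge n^{1/2}$. For $\mu>L$ nothing has to be proved, because
\eqref{LP} gives $\|\lambda_\mu|Z\|\lesssim\|\lambda|X\|$. On the levels $\mu\le L$ put
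$w_\mu=2^{-\delta\,{\rm dist}(\mu,\cl)}$ and $U\lambda=(w_{\mu(I)}2^{\mu(I)(t-1/2)}\lambda_I)_I$.
By H\"older's inequality,
\[
|\langle U\lambda,g\rangle|\lesssim\int\sum_I2^{\mu(I)(t+1/2)}|\lambda_I|\,w_{\mu(I)}|g_I|\,\chi_I
\le\|\lambda|X\|\cdot\Big\|\Big(\sum_I|w_{\mu(I)}g_I|^{u'}\chi_I\Big)^{1/u'}\Big\|_{p'} .
\]
Since $2\le u'\le p'<\infty$, Minkowski's inequality gives, for every $x$,
\[
\E\Big(\sum_I|w_{\mu(I)}g_I|^{u'}\chi_I(x)\Big)^{p'/u'}
\lesssim\Big(\sum_\mu w_\mu^{u'}m_\mu\Big)^{p'/u'}\lesssim(|\cl|m)^{p'/u'} .
\]
Integrating over a bounded set we get $(\E\|U'g\|^2)^{1/2}\lesssim(|\cl|m)^{1/u'}$. Hence
$c_n(U)\lesssim\omega$, which implies both estimates.

{\it Step 2.} Let $p=u=1$. In the variables $2^{\mu(I)(t-1/2)}\lambda_I$ the norms of $X$ and $Z$ are
equivalent to those of $\ell_1$ and $\ell_2$. Garnaev and Gluskin \cite{GG} proved
\[
c_k(id:\ell_1^N\to\ell_2^N)\lesssim\big(k^{-1}\log(eN/k)\big)^{1/2},\qquad1\le k\le N.
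\]
We apply this with $k=n$ to the union of the levels in $\cl$, where $N\lesssim2^{|\cl|}n$. We then
apply it to each level $\mu>K$ with $k_\mu=\lceil n2^{-\delta(\mu-K)}\rceil$. This proves the claim,
because $\sum_\mu(k_\mu-1)\lesssim n$ and
$\log(e|\nabla_\mu|/k_\mu)\lesssim\mu-J+1\lesssim|\cl|\,2^{\delta(\mu-K)}$.
\end{proof}

The next lemma is a variant of Gluskin's averaging method \cite{Gl}. For Kolmogorov widths, Malykhin
and Ryutin \cite{MR} formulated that method with biorthogonal random vectors, and Malykhin
\cite{Ma21,Ma25} used many levels simultaneously.

\begin{lemma}\label{low}
Let $1\le p<2$, let $\cl$ be a window and $M=|\cl|m$. If $1\le q<\infty$ and
$2^{-\mu}\le\rho_\mu\le1$ for $\mu\in\cl$, then
\begin{equation}\label{low1}
c_n(T)\gtrsim\frac{\min_{\mu\in\cl}2^{\mu(1/2-t)}\rho_\mu^{1/q-1/2}}
{\max_{\mu\in\cl}2^{\mu/2}\rho_\mu^{1/p-1/2}+n^{1/2}M^{-1/u'}}.
\end{equation}
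If $q=\infty$, then
\begin{equation}\label{low2}
c_n(T)\gtrsim\frac{m\sum_{\mu\in\cl}2^{\mu(1-t)}}{m^{1/p}\sum_{\mu\in\cl}2^{\mu/p'}+n^{1/2}M^{1/u-1/2}}.
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1.} The set $\Gamma=\bigcup_{\mu\in\cl}\Gamma_\mu$ contains $M_0\asymp M$ shapes. Let
$\zeta$ be a random vector in $\re^\Gamma$ with $\E\zeta_I\zeta_{I'}=\delta_{II'}$. Suppose that
$\sigma_\mu>0$ are numbers such that, for every outcome,
\begin{equation}\label{test}
\Big|\sum_{I\in\Gamma}\sigma_{\mu(I)}\zeta_I\lambda_I\Big|\lesssim\|T\lambda\|_q,\qquad\lambda\in\C^\Gamma.
\end{equation}
We claim that
\begin{equation}\label{low0}
c_n(T)\gtrsim\frac{m\sum_{\mu\in\cl}2^{\mu(1-t)}\sigma_\mu}{\E\|\zeta|s^0_{p,u}\|+n^{1/2}M^{1/u-1/2}}.
\end{equation}
It suffices to bound $\|T|_V\|$ from below for each $V\subset\C^\Gamma$ of codimension less than $n$.
Let $(Dz)_I=2^{-\mu(I)t}z_I$, let $R$ be the orthogonal projection of $\C^\Gamma$ onto $D^{-1}V$, and
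put $\lambda=DR\zeta\in V$. The numbers $1-R_{II}$ are nonnegative, and their sum is less than
$n\le|\Gamma_\mu|/2$. Therefore
\[
\E\sum_I\sigma_{\mu(I)}\zeta_I\lambda_I=\sum_I\sigma_{\mu(I)}2^{-\mu(I)t}R_{II}
\ge\frac12\sum_{\mu\in\cl}\sigma_\mu2^{-\mu t}|\Gamma_\mu| .
\]
By \eqref{test} the left-hand side is $\lesssim\|T|_V\|\,\E\|\lambda|X\|$. At most $M_0$ of the
$\chi_I$, $I\in\Gamma$, are nonzero at any point, and $p,u\le2$. So H\"older's inequality gives
$\|z|s^0_{p,u}\|\lesssim M^{1/u-1/2}\|z\|_2$ on $\C^\Gamma$. Since
$\E\|\zeta-R\zeta\|_2^2={\rm codim}\,V<n$, we obtain
\[
\E\|\lambda|X\|=\E\|R\zeta|s^0_{p,u}\|\lesssim\E\|\zeta|s^0_{p,u}\|+n^{1/2}M^{1/u-1/2},
\]
and \eqref{low0} follows.

{\it Step 2.} Let $q<\infty$. Increasing $\rho_\mu$ by a bounded factor, we may assume that
$\rho_\mu2^{\mu-2d}$ is an integer. Choose one of the $M_0$ shapes uniformly at random, and let $\mu$
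be its level. Among its indices in $\Gamma$ choose a uniformly random subset of proportion $\rho_\mu$.
On this subset put $\zeta_I=\pm(M_0/\rho_\mu)^{1/2}$ with independent random signs, and put
$\zeta_I=0$ elsewhere. Then $\E\zeta_I\zeta_{I'}=\delta_{II'}$. As only one shape occurs,
\[
\|\zeta|s^0_{p,u}\|\lesssim M^{1/2}2^{\mu/2}\rho_\mu^{1/p-1/2},\qquad
\|T\zeta\|_{q'}\lesssim M^{1/2}2^{\mu/2}\rho_\mu^{1/2-1/q}.
\]
Moreover $\sum_I\zeta_I\lambda_I=\int_\Omega T\zeta\cdot T\lambda$. Hence \eqref{test} holds with
$\sigma_\mu=M^{-1/2}2^{-\mu/2}\rho_\mu^{1/q-1/2}$, and \eqref{low0} implies \eqref{low1}.

{\it Step 3.} Let $q=\infty$. Take $\zeta=(\psi_I(x))_{I\in\Gamma}$ with $x$ uniformly distributed in
$\Omega$. Orthonormality gives $\E\zeta_I\zeta_{I'}=\delta_{II'}$, and \eqref{test} holds with
$\sigma_\mu=1$ because $T\lambda$ is continuous. Now \eqref{low2} follows from \eqref{low0} and
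\eqref{kappa}.
\end{proof}

\subsection{Gelfand numbers on the level of sequence spaces}

In the upper estimates, $\lambda$ denotes an element of the subspace from Lemma \ref{up} with
$\|\lambda|X\|\le1$. The number $\delta$ is always taken so small that the geometric sums are
dominated by their terms next to $\mu=K$. Note that \eqref{LP} and \eqref{b4} give
\begin{equation}\label{b5}
\|T\lambda_\mu\|_q\lesssim2^{\mu(\tau-t)}\big(\omega\,2^{\delta\,{\rm dist}(\mu,\cl)}\big)^\theta
\qquad\text{if } 1<p<2,\ p<q<\infty.
\end{equation}

\begin{proposition}\label{A}
Let $1<p<2$, $p<q<\infty$ and $B=n^{1/2}(\log n)^{-d/u'}$. Then
$c_n(T)\asymp\eps^{p'(t-1/p+1/q)}$ if $t<\tau$, and $c_n(T)\asymp B^{-\theta}$ if $t=\tau$.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $t<\tau$. Take $\cl=\{K\}$ with $2^{K/p'}\asymp1/\eps$. This is a window because
$p'>2$. By \eqref{b5}, \eqref{b3} and the definition of $\tau$,
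\[
\|T\lambda\|_q\lesssim\sum_{\mu\le K}2^{\mu(\tau-t)}\big(\eps2^{\delta(K-\mu)}\big)^\theta
+\sum_{\mu>K}2^{-\mu(t-1/p+1/q)}\lesssim2^{-K(t-1/p+1/q)} .
\]
With $\rho_K=2^{-K}$, \eqref{low1} gives the matching bound
$c_n(T)\gtrsim2^{K(1-1/q-t)}/(2^{K/p'}+\eps^{-1})$.

{\it Step 2.} Upper bound for $t=\tau$. Take $\cl=\{J,\dots,K\}$ with $2^{K/p'}\asymp B$. Then
$|\cl|\asymp\log n$ and $\omega\asymp1/B$. We apply \eqref{LP} and \eqref{b4} to the whole sum
$\sum_{\mu\in\cl}\lambda_\mu$, and \eqref{b3} to the higher levels. This yields
\[
\|T\lambda\|_q\lesssim\omega^\theta+\sum_{\mu>K}2^{-\mu\theta/p'}\lesssim B^{-\theta}.
\]

{\it Step 3.} Lower bound for $t=\tau$. Take $\cl=\{\mu:\ n\le2^\mu\le B^{p'}\}$. Again
$|\cl|\asymp\log n$, so $n^{1/2}M^{-1/u'}\asymp B$. If $q\ge2$, put $\rho_\mu=2^{-\mu}$. Then the
numerator in \eqref{low1} equals $1$, and the denominator is $\lesssim B$. If $q<2$, define
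$\rho_\mu$ by
\[
2^{\mu/2}\rho_\mu^{1/p-1/2}=B .
\]
The inequalities $2^{\mu/p'}\le B\le2^{\mu/2}$ show that $2^{-\mu}\le\rho_\mu\le1$. Since
$\frac12-t=\frac{1-\theta}2$ and $\frac1q-\frac12=(1-\theta)(\frac1p-\frac12)$, the numerator equals
$B^{1-\theta}$, while the denominator is $\asymp B$. In both cases $c_n(T)\gtrsim B^{-\theta}$.
\end{proof}

\begin{proposition}\label{B}
Let $1<p<2$, $1\le q<2$ and $\tau_+<t\le\frac12$. If $t=\frac12$ and $u=p$, then
$c_n(T)\asymp\eps(\log\log n)^{1/p'}$. Otherwise $c_n(T)\asymp\eps^{2t}$.
\end{proposition}

\begin{proof}
Since $u'\ge2$, there is $K\ge J$ with $2^K\asymp\eps^{-2}$. We have $2^{K-J}\asymp m^{1-2/u'}$. Thus
$K-J\asymp\log\log n$ if $u=p$, and $K-J\lesssim1$ if $u=2$.

{\it Step 1.} Upper bound. If $q\le p$, we replace $q$ by a number slightly larger than $p$, for which
still $\tau<t$. So let $p<q<2$. Take $\cl=\{K\}$ if $t<\frac12$ and $\cl=\{J,\dots,K\}$ if
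$t=\frac12$. In both cases Lemma \ref{up} gives
\[
\Big\|\sum_{\mu\le K}T\lambda_\mu\Big\|_q\le\Big\|\sum_{\mu\le K}\lambda_\mu\Big\|_2\lesssim2^{K(1/2-t)}\omega .
\]
By \eqref{b5} the levels $\mu>K$ contribute $\lesssim2^{K(\tau-t)}\omega^\theta$. As $\theta=2\tau<1$,
both bounds are $\lesssim\eps^{2t}|\cl|^{1/u'}$.

{\it Step 2.} Lower bound. We use \eqref{low1} with $\rho_\mu=1$. The window $\{K\}$ gives
\[
c_n(T)\gtrsim2^{K(1/2-t)}/(2^{K/2}+\eps^{-1})\asymp\eps^{2t}.
\]
If $t=\frac12$ and $u=p$, take instead $\cl=\{\mu:\ J\le\mu\le(J+K)/2\}$, so that
$|\cl|\asymp\log\log n$. The numerator equals $1$, and the denominator is at most a constant times
\[
\eps^{-1}2^{-(K-J)/4}+\eps^{-1}|\cl|^{-1/p'}\lesssim\eps^{-1}(\log\log n)^{-1/p'}.\qedhere
\]
\end{proof}

\begin{proposition}\label{Cc}
Let $1<p<2$, $q=\infty$ and $\alpha=\frac{p'}2(t-\frac1p)$. Then
\[
c_n(T)\asymp\begin{cases}n^{-\alpha}m^{\alpha(1+2/p-2/u)+1/p'}&\text{if }\frac1p<t<1,\\
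n^{-1/2}(\log n)^{d(1/2+1/u')}&\text{if }t=1.\end{cases}
\]
\end{proposition}

\begin{proof}
Choose $K$ such that
\[
2^{K/p'}m^{1/p}\asymp n^{1/2}m^{1/u-1/2}=\eps^{-1}m^{1/2},
\]
and put $Q=2^{-K(t-1/p)}m^{1/p'}$. Then $K-J\asymp\log n$ and
\[
Q\asymp2^{K(1-t)}m^{1/2}\eps\asymp n^{-\alpha}m^{\alpha(1+2/p-2/u)+1/p'} .
\]
By \eqref{b1} the levels $\mu>K$ contribute $\lesssim Q$ to $\|T\lambda\|_\infty$.

If $t<1$, take $\cl=\{K\}$. By \eqref{b2} the remaining levels contribute
$\lesssim\sum_{\mu\le K}2^{\mu(1-t)}m^{1/2}\eps2^{\delta(K-\mu)}\lesssim Q$. Conversely, \eqref{low2}
gives $c_n(T)\gtrsim m2^{K(1-t)}/(\eps^{-1}m^{1/2})\asymp Q$.

If $t=1$, take $\cl=\{J,\dots,K\}$, so that $M=|\cl|m\asymp(\log n)^d$. By \eqref{b2} and the
Cauchy--Schwarz inequality,
\[
\|T\lambda\|_\infty\lesssim M^{1/2}\Big\|\sum_{\mu\in\cl}\lambda_\mu\Big|Z\Big\|+Q
\lesssim n^{-1/2}M^{1/2+1/u'} .
\]
Conversely, \eqref{low2} gives $c_n(T)\gtrsim M/(n^{1/2}M^{1/u-1/2})$, which is the same order.
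\end{proof}

For $p>2$ the Euclidean norm no longer controls the norm of $X$ well enough. We use instead that the
even moments of a reproducing kernel increase with the subspace. This is the positivity behind the
Hardy--Littlewood majorant property for even exponents.

\begin{proposition}\label{D}
Let $2\le p\le\infty$, $q=\infty$, $t>\frac1p$ and $Q=2^{-J(t-1/p)}m^{1/p'}$. If $p<\infty$, then
$c_n(T)\asymp Q$. If $p=u=\infty$, then $Q(\log m)^{-(d-1)}\lesssim c_n(T)\lesssim Q$.
\end{proposition}

\begin{proof}
For the upper bound we annihilate the levels $\mu<J$ and sum \eqref{b1} over $\mu\ge J$. For the lower
bound let $V\subset\C^{\Gamma_J}$ have codimension less than $n$, so that
$N:=\dim V\ge|\Gamma_J|/2\gtrsim2^Jm$.

{\it Step 1.} Moments of the kernel. The operator $T$ maps $\ell_2(\Gamma_J)$ isometrically into
$L_2(\Omega)$. Choose an orthonormal basis $f_1,\dots,f_{|\Gamma_J|}$ of its image such that
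$f_1,\dots,f_N$ span $TV$. Put
\[
P(y,x)=\sum_{i\le N}f_i(y)\overline{f_i(x)},\qquad
P_0(y,x)=\sum_{i\le|\Gamma_J|}f_i(y)\overline{f_i(x)}=\sum_{I\in\Gamma_J}\psi_I(y)\psi_I(x).
\]
For $j\in\N$ we expand $P^j\overline P^{\,j}$ and find
\[
\int_\Omega\int_\Omega|P|^{2j}=\sum_{i_1,\dots,i_{2j}\le N}
\Big|\int_\Omega f_{i_1}\cdots f_{i_j}\,\overline{f_{i_{j+1}}\cdots f_{i_{2j}}}\Big|^2 .
\]
The same formula holds for $P_0$, with additional nonnegative terms. Hence \eqref{ker} and
Lemma \ref{count} give
\begin{equation}\label{mom}
\|P\|_{2j}\le\|P_0\|_{2j}\le Cj^{d-1}\,2^J(2^{-J}m)^{1/(2j)}
\end{equation}
with $C$ independent of $j$. For $2\le p<\infty$, H\"older's inequality between the exponents $2$ and
$2j\ge p$ now yields $\|P\|_p\lesssim2^J(2^{-J}m)^{1/p}$.

{\it Step 2.} Test functions. For $x\in\Omega$ write $P(\cdot,x)=T\lambda^x$ with $\lambda^x\in V$.
This function is continuous, so $P(x,x)\le\|T|_V\|\,\|\lambda^x|X\|$. Integration gives
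\begin{equation}\label{trace}
2^Jm\lesssim N=\int_\Omega P(x,x)\,dx\le\|T|_V\|\int_\Omega\|\lambda^x|X\|\,dx .
\end{equation}
Let $p<\infty$. Since $u\ge2$, \eqref{LP} shows that
$\|\lambda^x|X\|\le\|\lambda^x|s^t_{p,2}\|\lesssim2^{Jt}\|P(\cdot,x)\|_p$. The last integral in
\eqref{trace} is therefore $\lesssim2^{Jt}\|P\|_p\lesssim2^{J(t+1-1/p)}m^{1/p}$, and
$\|T|_V\|\gtrsim Q$ follows.

Let $p=\infty$. Uniformly in $j$ we have $\|\psi_I\|_{(2j)'}\lesssim2^{J(1/(2j)-1/2)}$, and so
\[
\|\lambda^x|X\|=2^{J(t+1/2)}\max_{I\in\Gamma_J}|\langle P(\cdot,x),\psi_I\rangle|
\lesssim2^{J(t+1/(2j))}\|P(\cdot,x)\|_{2j}.
\]
By \eqref{mom} the last integral in \eqref{trace} is $\lesssim2^{J(t+1)}j^{d-1}m^{1/(2j)}$. The choice
$j=\lceil\log m\rceil$ gives the claim.
\end{proof}

\begin{proposition}\label{Ee}
Let $p=u=1$. If $q<2$ and $1-\frac1q<t\le\frac12$, then $c_n(T)\asymp n^{-t}(\log\log n)^t$.
If $t>\gamma$, then $c_n(T)\asymp n^{-1/2}2^{J(\gamma-t)}$ for $q<\infty$, and
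$c_n(T)\asymp n^{-1/2}2^{J(1-t)}m^{1/2}$ for $q=\infty$.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $t>\gamma$ and $\cl=\{J\}$, so that $\omega=n^{-1/2}$. The upper bounds follow by
summing \eqref{b2} over $\mu\ge J$. The lower bounds follow from \eqref{low1} with $\rho_J=1$ if
$q\le2$, from \eqref{low1} with $\rho_J=2^{-J}$ if $2<q<\infty$, and from \eqref{low2} if $q=\infty$.
Indeed, the denominators are $\asymp n^{1/2}$ in the first two cases and $\asymp(nm)^{1/2}$ in the third.

{\it Step 2.} Upper bound for $t\le\frac12$. Take $\cl=\{J,\dots,K\}$ with $2^K\asymp n/\log\log n$.
Then $|\cl|\asymp\log\log n$ and $\omega\asymp2^{-K/2}$. The levels in $\cl$ contribute at most
$\|\sum_{\mu\in\cl}\lambda_\mu\|_2\lesssim2^{K(1/2-t)}\omega\asymp2^{-Kt}$. For $\mu>K$ and
$\theta=2-\frac2q$ we have
\[
\|T\lambda_\mu\|_q\le\|T\lambda_\mu\|_1^{1-\theta}\|T\lambda_\mu\|_2^{\theta}
\lesssim2^{-\mu t}\,2^{\theta(1/2+\delta)(\mu-K)} .
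\]
Since $t>\theta/2$, these terms also sum to $\lesssim2^{-Kt}$.

{\it Step 3.} A large separated family. Let $K$ be a large level and $N=2^{K-2d}$. Label $\Gamma_K$ by
pairs $(\nu,j)$, where $1\le j\le N$ and $\nu$ runs through $M_0\asymp K^{d-1}$ shapes. To a word
$w=(w_1,\dots,w_N)$ of shapes assign the sequence $\lambda^w$ which equals $2^{-K/2}$ at the indices
$(w_j,j)$ and vanishes elsewhere. Put $F_w=\sum_j\chi_{(w_j,j)}$.

For a uniformly random word, $F_w(x)$ is a sum of independent Bernoulli variables with total mean at
most $1$, so $\E F_w(x)^2\le2$. Hence at least half of all words satisfy $\|F_w\|_2\le C$. A Hamming
ball of radius $N/2$ contains at most $2^NM_0^{N/2}$ words. So there is a set $W$ of words with
$\|F_w\|_2\le C$, with mutual distances at least $N/2$, and with $|W|\ge\frac12(M_0/4)^{N/2}$. In
particular $\log|W|\gtrsim2^K\log K$.

Let $w\ne w'$ belong to $W$ and $f=T(\lambda^w-\lambda^{w'})$. Then $\|f\|_2\gtrsim1$, and \eqref{LP}
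gives $\|f\|_4\lesssim\|F_w+F_{w'}\|_2^{1/2}\lesssim1$. From
$\|f\|_2\le\|f\|_1^{1/3}\|f\|_4^{2/3}$ we conclude that $\|f\|_1\ge c_0$ for a constant $c_0>0$.

{\it Step 4.} Lower bound for $t\le\frac12$. We use the standard volume argument. On $\C^{\Gamma_K}$
put $\|z\|_*=2^{-K/2}\|z\|_1\asymp2^{-Kt}\|z|X\|$. Then $\|\lambda^w\|_*\le1$ and
$\|Tz\|_1\le C_0\|z\|_*$. Let $\eta=\min(1,c_0/(2C_0))$. By Step 3 we can choose $K$ with
$2^K\asymp n/\log\log n$ and $|W|>(1+2/\eta)^{2n}$.

Let $V\subset\C^{\Gamma_K}$ have codimension less than $n$. The quotient by $V$ has real dimension less
than $2n$, so its unit ball contains at most $(1+2/\eta)^{2n}$ points with mutual distances larger than
$\eta$. Hence there are $w\ne w'$ in $W$ and $z$ with $\|z\|_*\le\eta$ such that
$v=\lambda^w-\lambda^{w'}-z\in V$. We have $\|v\|_*\le3$ and $\|Tv\|_q\ge\|Tv\|_1\ge c_0/2$. Therefore
$\|T|_V\|\gtrsim2^{-Kt}$.
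\end{proof}

\subsection{Proofs of the main results}

In each case we use \eqref{red} and insert $m=(\log n)^{d-1}$, $\eps=n^{-1/2}m^{1/u'}$ and
$2^J\asymp n/m$.

\medskip\noindent
{\bf Proof of Theorem \ref{main}.} Take $u=p$. Parts (i) and (ii) are the case $t=\tau$ of
Proposition \ref{A}, with $\theta=1$ and $\theta=2t$ respectively. Parts (iii) and (iv) are
Proposition \ref{B}. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{unif} and Proposition \ref{corner}.} Take $u=p$ in Proposition \ref{Cc} if
$p<2$, and in Proposition \ref{D} if $p\ge2$. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{one}.} This is Proposition \ref{Ee}. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{sob}.} Take $u=2$. Part (i) follows from Propositions \ref{A} and \ref{B},
and part (ii) from Propositions \ref{Cc} and \ref{D}. \qed

\end{document}
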